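\documentclass[prd,twocolumn]{revtex4}

\usepackage{amsmath,amssymb}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\bE}{{\bf E}}
\newcommand{\bB}{{\bf B}}
\newcommand{\bj}{{\bf j}}

\begin{document}

\title{The Chiral Magnetic Effect and a dynamical bound on the magnetic
field sustained by an expanding plasma}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We first derive from Maxwell's equations two upper bounds on the magnetic
field that colliding nuclei induce in an expanding quark-gluon plasma. Both
hold to all orders in the conductivity and assume no decay law for the field.
We then evaluate them for Au+Au collisions at 200 GeV. For a Bjorken fireball
of any shape with a conductivity of lattice size from $0.4$ fm/$c$ onward, the
average induced field is at most $1.0\times10^{-3}\,m_\pi^2$ and its time
integral at most $0.5$ MeV. The limits inferred from $\Lambda$ polarization
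are $2.7\times10^{-3}\,m_\pi^2$ and 50 MeV. We also obtain bounds for
arbitrary collision rates, for radial flow and for very early conduction.
\end{abstract}

\maketitle

\section{Introduction}

The size of the Chiral Magnetic Effect (CME) in heavy ion collisions depends
on how long the quark-gluon plasma can sustain the magnetic field of the
nuclei. M\"uller and Sch\"afer \cite{MS} constrained this with the
$\Lambda$ and $\bar\Lambda$ polarizations measured at
$\sqrt{s_{\rm NN}}=200$ GeV \cite{STAR18}. They obtained
\be
eB(\tau_f)<2.7\times10^{-3}\,m_\pi^2,\qquad
\int eB\,d\tau<50~{\rm MeV},
\label{eq:MS}
\ee
with a freeze-out time $\tau_f=5$ fm. The first number is a one-standard-deviation
limit. The second assumes in addition that the field decays
exponentially. Later limits at 95\% confidence are
$9\times10^{-3}\,m_\pi^2$ ($3\times10^{12}$ T) at 200 GeV \cite{WP},
$0.03$ and $0.04\,m_\pi^2$ at 19.6 and 27 GeV \cite{STAR23}, and
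$0.017\,m_\pi^2$ at 2.76 TeV \cite{ALICE}.

On the theoretical side, most analytic results concern a plasma at rest
\cite{Tuchin,GKR,Grayson}. Grayson {\em et al.}\ \cite{Grayson} find a late-time
field that is independent of the beam energy, and they expect it to be an upper
bound for real collisions. A delayed onset of conduction in such a medium has
been studied in \cite{ST,MP}. The work closest to ours is that of Zakharov
\cite{Zakharov} and Huang {\em et al.}\ \cite{Huang}, who solved Maxwell's
equations numerically in an expanding plasma for selected conductivities. They found
small induced fields, and \cite{Huang} traced the suppression to the
longitudinal expansion. Exact modes without transverse dependence are given in
\cite{HM}, where the initial data come from a medium at rest. Each of these
calculations treats particular models of the plasma.

Here we prove inequalities that cover whole classes of such models and that
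lie below \eqref{eq:MS}. They are theoretical bounds and involve no new data.
In place of spin equilibrium and exponential decay they assume a flow
pattern and a ceiling on the response of the plasma. As in
\cite{Tuchin,Grayson,ST,MP}, the source is the charge of the undeflected nuclei.

In Section II we bound the field in a fireball of arbitrary shape. In Section III we
treat a homogeneous plasma that conducts almost from the moment of impact.
Section IV evaluates the bounds and compares them with the data, and Section V
gives our conclusions.

\section{Bounds for a fireball of arbitrary shape}

\subsection{Fields in the expanding plasma}

We use Heaviside-Lorentz units, the proper time $\tau$ and the space-time
rapidity $\eta$. Vectors refer to the local frame moving with rapidity $\eta$,
and $\nabla=(\partial_x,\partial_y,\tau^{-1}\partial_\eta)$. Our assumptions are
the following.
\begin{enumerate}
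\item[(a)] Two nuclei of charge $Ze$ move with rapidities $\pm Y$. Their centers
cross $z=0$ at $t=0$.
\item[(b)] The plasma undergoes Bjorken flow and conducts only for
$\tau\ge\tau_0>0$.
\item[(c)] Its conduction current is $\bj=\sigma\bE$ with
$0\le\sigma(\tau,\eta,{\bf x}_\perp)\le\bar\sigma(\tau)$, and $\sigma$ vanishes
outside a transverse region of area $S$.
\end{enumerate}
The function $\sigma$ is otherwise arbitrary. We modify (b) and (c) in
Section II\,D.

Following \cite{McLS}, we split the field into the vacuum field $\bE_0,\bB_0$
of the nuclei and the induced field $\bE_1,\bB_1$. The latter vanishes at
$\tau_0$ and obeys
\begin{align}
\tau^{-1}\partial_\tau(\tau\bE_{1\perp})&=(\nabla\times\bB_1-\bj)_\perp,\nonumber\\
\partial_\tau E_{1z}&=(\nabla\times\bB_1-\bj)_z,\nonumber\\
\tau^{-1}\partial_\tau(\tau\bB_{1\perp})&=-(\nabla\times\bE_1)_\perp,\nonumber\\
\partial_\tau B_{1z}&=-(\nabla\times\bE_1)_z ,
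\label{eq:Max}
\end{align}
with $\bj=\sigma(\bE_0+\bE_1)$. Induced charge carried by the fluid is at rest
in the local frame and enters only Gauss's law. Since the problem is linear,
we can treat one nucleus at a time.

We are interested in the window $|\eta|\le1$, $\tau\le\tau_f$ inside the fireball.
By causality we may set $\sigma=0$ outside its causal past. The induced field
then has compact support at each $\tau$, and (b) is needed only for
$|\eta|\le1+\ln(\tau_f/\tau)$.

\subsection{A weighted Poynting theorem}

We use the standard multiplier method for Maxwell fields \cite{CK}, with a weight
adapted to the flow. Let $\varepsilon=(\bE_1^2+\bB_1^2)/2$.
Equations \eqref{eq:Max} give
\be
\partial_\tau\varepsilon+\nabla\cdot(\bE_1\times\bB_1)
=-\frac{\bE_{1\perp}^2+\bB_{1\perp}^2}{\tau}-\bj\cdot\bE_1 .
\ee
We multiply by $e^{-2\eta}$ and move this factor inside the divergence. The
extra term $-2e^{-2\eta}(\bE_1\times\bB_1)_z/\tau$ on the right completes a square:
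\begin{multline}
\partial_\tau(e^{-2\eta}\varepsilon)+\nabla\cdot(e^{-2\eta}\bE_1\times\bB_1)\\
=-e^{-2\eta}\Big[\frac{|\bE_{1\perp}-\hat{\bf z}\times\bB_1|^2}{\tau}
+\bj\cdot\bE_1\Big].
\label{eq:Poy}
\end{multline}
A wave running back from forward rapidity thus gains weight exactly as fast as
it is redshifted. Now define
\be
\|{\bf X}\|^2=\int d\eta\,d^2x_\perp\,e^{-2\eta}\,{\bf X}^2,\quad
N^2=\|\bE_1\|^2+\|\bB_1\|^2 ,
\ee
and let $\|\cdot\|_S$ be the same norm restricted to the area $S$. We have
\be
-\bj\cdot\bE_1=-\sigma\bE_1^2-\sigma\bE_0\cdot\bE_1\le\sigma|\bE_0||\bE_1| .
\label{eq:pass}
\ee
Integrating \eqref{eq:Poy} over space and using the Cauchy-Schwarz inequality gives
$N\,dN/d\tau\le\bar\sigma\|\bE_0\|_S\,N$. Hence
\be
N(\tau)\le\int_{\tau_0}^{\tau}d\tau'\,\bar\sigma(\tau')\,\|\bE_0(\tau')\|_S .
\label{eq:N}
\ee
The response of the plasma to the induced field has the dissipative sign in
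\eqref{eq:pass}. This is why \eqref{eq:N} holds to all orders in $\sigma$.

\subsection{The field of the nuclei}

Consider the nucleus with rapidity $+Y$. We take it to be spherical, with a
proton density nowhere larger than $3Z/(4\pi R^3)$. Its rest frame field
$\boldsymbol{\mathcal E}$ is then radial, with
$e\mathcal E\le Z\alpha/\max(r,R)^2$ and $e\mathcal E\le Z\alpha\,r/R^3$.
A point of the plasma lies at a transverse distance $\rho$ from its center and
at the rest frame distance
\be
\zeta=\tau\sinh\lambda,\qquad \lambda=Y-\eta,
\ee
behind it, so that $r^2=\rho^2+\zeta^2$. A boost gives
\be
\bE_0^2=\mathcal E^2+\mathcal E_\perp^2\sinh^2\lambda,\qquad
\bB_0^2=\mathcal E_\perp^2\sinh^2\lambda .
\label{eq:boost}
\ee
Because $\bE_0^2$ is even in $\lambda$,
\be
\int d\eta\,e^{-2\eta}\bE_0^2
=2e^{-2Y}\!\!\int_0^\infty\! d\lambda\,(\sinh2\lambda+e^{-2\lambda})\,\bE_0^2 .
\ee
In the first term we use $2\sinh2\lambda\,d\lambda=4\zeta\,d\zeta/\tau^2$. In the
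second we use $e^{-2\lambda}\bE_0^2\le\mathcal E^2$ and $d\lambda\le d\zeta/\tau$.
The bounds on $\mathcal E$ imply, for every $\rho$,
\begin{align}
\int_0^\infty\!\zeta^3(e\mathcal E_\perp)^2d\zeta
&\le\int_0^\infty\!\frac{(Z\alpha)^2\rho^2\zeta^3\,d\zeta}{(\rho^2+\zeta^2)^3}
\le\frac{(Z\alpha)^2}{4},\nonumber\\
\int_0^\infty\!\zeta\,(e\mathcal E)^2d\zeta
&=\int_\rho^\infty\! r\,(e\mathcal E)^2dr\le\frac{3(Z\alpha)^2}{4R^2},\nonumber\\
\int_0^\infty\!(e\mathcal E)^2d\zeta
&\le\int_0^\infty\!\frac{(Z\alpha)^2d\zeta}{\max(\zeta,R)^4}=\frac{4(Z\alpha)^2}{3R^3}.
\end{align}
Therefore, at every transverse position,
\begin{align}
\int d\eta\,e^{-2\eta}(e\bE_0)^2
&\le\frac{(Z\alpha)^2e^{-2Y}}{\tau^4}
\Big[1+\frac{3\tau^2}{R^2}+\frac{8\tau^3}{3R^3}\Big]\nonumber\\
&\le(Z\alpha)^2e^{-2Y}\Big[\frac1{\tau^2}+\frac2{R^2}\Big]^2 .
\label{eq:src}
\end{align}
The last step follows from $1+4x^2\ge 8x/3$.

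Let $\langle\cdot\rangle$ denote the average over $S$ and $|\eta|\le1$.
By the Cauchy-Schwarz inequality,
$\langle|\bB_1|\rangle\le\frac12(\sinh2/S)^{1/2}N$. The other nucleus obeys the
same estimate with the weight $e^{2\eta}$. Adding the two and inserting
\eqref{eq:N} and \eqref{eq:src}, we arrive at our first result:
\begin{align}
\langle|e\bB_1(\tau)|\rangle&\le\sqrt{\sinh2}\;Z\alpha\,e^{-Y}\,\Sigma(\tau),\nonumber\\
\Sigma(\tau)&=\int_{\tau_0}^{\tau}d\tau'\,\bar\sigma(\tau')
\Big[\frac1{\tau'^2}+\frac2{R^2}\Big].
\label{eq:main}
\end{align}
The area, the shape of the fireball and the impact parameter have all dropped
out. At fixed $\Sigma$ the bound is inversely proportional to the beam energy.

\subsection{Other responses and flows}

\subsubsection{Arbitrary collision rate}

The conductivity is poorly known, and the current needs time to build up
\cite{Grayson,Wang,Shovkovy}. We therefore replace Ohm's law by the Drude equation
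\be
\partial_\tau\bj+\Gamma\,\bj=\omega_p^2\,\bE,\qquad \bj(\tau_0)=0 .
\label{eq:Drude}
\ee
Here $\Gamma\ge1/\tau$ is the sum of the dilution rate $1/\tau$ and an arbitrary
collision rate. Both $\Gamma$ and $\omega_p$ may depend on position. We assume
that $\omega_p\le\bar\omega_p(\tau)$, that $\omega_p=0$ outside $S$, and that
$\tau^2\omega_p^2$ does not decrease with time.

Write $\bj=\bj_0+\bj_1$, where $\bj_i$ is the response to $\bE_i$. Then
\be
\bj_1\cdot\bE_1=\partial_\tau\frac{\bj_1^2}{2\omega_p^2}
+\big(2\Gamma+\partial_\tau\ln\omega_p^2\big)\frac{\bj_1^2}{2\omega_p^2},
\ee
and the last term is not negative. If we add $\|\bj_1/\omega_p\|^2$ to $N^2$,
Eq.~\eqref{eq:Poy} gives $dN/d\tau\le\|\bj_0\|$. From \eqref{eq:Drude},
\be
\|\bj_0(\tau)\|\le\int_{\tau_0}^\tau d\tau'\,\frac{\tau'}{\tau}\,
\bar\omega_p^2(\tau')\,\|\bE_0(\tau')\|_S .
\ee
Exchanging the two time integrals shows that \eqref{eq:main} holds for
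$\tau\le\tau_f$ with
\be
\bar\sigma(\tau)=\tau\,\bar\omega_p^2(\tau)\ln(\tau_f/\tau).
\label{eq:seff}
\ee
This includes the collisionless limit, in which the static conductivity is
infinite.

\subsubsection{Radial flow}

We return to Ohm's law and let the fluid follow Gubser's flow \cite{Gubser}.
With $r$ now the distance from the beam axis, its transverse rapidity $\kappa$ is
given by $\tanh\kappa=2q^2\tau r/(1+q^2\tau^2+q^2r^2)$. The fluid is at rest in
the rescaled metric \cite{GY}
\be
ds^2/\tau^2=d\chi^2-\cosh^2\!\chi\,d\Omega_2^2-d\eta^2 ,
\ee
where $\sinh\chi=-A/(2q\tau)$ and $A=1+q^2r^2-q^2\tau^2$.

Maxwell's equations are invariant under this rescaling. Let hats denote rescaled
quantities in the fluid frame, and let $\hat T^{\mu\nu}$ be the stress tensor of
the induced field. Split its energy density into the part $\hat\varepsilon_\parallel$
from field components along $\eta$ and the remainder $\hat\varepsilon_\perp$. The mean
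pressure on the sphere equals $\hat\varepsilon_\parallel$, and the energy flux along
$\eta$ obeys $|\hat s_\eta|\le\hat\varepsilon_\perp$. For $W=e^{-2\chi-2\eta}$,
\begin{multline}
\hat\nabla_\mu(W\hat T^{\mu\nu}\hat u_\nu)
=-W\big[\,\hat{\bj}\cdot\hat{\bE}_1+2(\hat\varepsilon_\perp+\hat s_\eta)\\
+2(1+\tanh\chi)\,\hat\varepsilon_\parallel\big]
\le-W\,\hat{\bj}\cdot\hat{\bE}_1 .
\label{eq:Gub}
\end{multline}
We transform back to flat space and integrate over a surface of constant $\tau$. Put
\begin{align}
w&=q\tau e^{-\chi}=\tfrac12\big(A+\sqrt{A^2+4q^2\tau^2}\big),\nonumber\\
N^2&=2\int d\eta\,d^2x_\perp\,w^2e^{-2\eta}\,T^{\tau\nu}u_\nu .
\end{align}
With primes denoting fields in the fluid frame, we have
$2T^{\tau\nu}u_\nu\ge e^{-\kappa}(\bE_1'^2+\bB_1'^2)$. Since $|\bB_0|\le|\bE_0|$, we also
have $|\bE_0'|\le e^\kappa|\bE_0|$. The steps that led to \eqref{eq:N} now give
\be
\frac{dN}{d\tau}\le\bar\sigma\,\|w\,e^{3\kappa/2}\bE_0\|_S,\qquad
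\|w\,e^{-\kappa/2}\bB_1'\|\le N .
\ee

To bound the weights, let $\tan U=q(\tau+r)$ and $\tan V=q(\tau-r)$. Then
$e^\kappa=\cos V/\cos U$ and $w=\cos^2\frac{U+V}2/(\cos U\cos V)$. The concavity of
the cosine and the inequality between arithmetic and geometric means yield
\be
\frac{e^\kappa}{w^2}\le\frac{16\cos U\cos^3V}{(\cos U+\cos V)^4}\le\frac{27}{16}.
\ee
Moreover $\sinh\kappa\le q\tau$, so that $e^\kappa\le a+c$ with $a=q\tau$ and
$c=\sqrt{1+a^2}$.

Let the conductor lie inside the flow line $r^2=\tau^2+q^{-2}$, and let
$\langle\cdot\rangle$ refer to this expanding disc. From $A=w-a^2/w$ one finds
$\int w^2d^2x_\perp=(\pi/q^2)\int_1^{1+c}(w^2+a^2)\,dw$ over the disc. It follows that
\eqref{eq:main} holds for $\bB_1'$ if the integrand of $\Sigma$ is multiplied by $G$, where
\be
G^2=\frac{27\,(a+c)^3}{16\,(1+q^2\tau^2)}
\Big[\frac{(1+c)^3-1}{3}+a^2c\Big]
\label{eq:G}
\ee
and $a$ and $c$ are evaluated at $\tau'$.

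\section{A bound for early conduction}

The bound \eqref{eq:main} grows as $1/\tau_0$. We now remove this growth for a
homogeneous plasma in Bjorken flow. We assume that $\sigma=\sigma(\tau)$
vanishes before $\tau_0$, that it never exceeds a constant $\bar\sigma$, and that
$\tau\sigma(\tau)$ does not decrease. This includes a constant conductivity, a
gradual onset and Bjorken cooling. We take $\sigma$ to be smooth. No derivative of
$\sigma$ appears in the result, so a sudden onset follows as a limit.

The nuclei are thin discs centered at $x=\pm b/2$, with form factor $f(k)$,
$|f|\le1$. We study the field at the center of the fireball. In its causal past
$x^\pm=\tau e^{\pm\eta}\le\tau_f$. Wherever $\tau\ge\tau_0$ in this region,
\be
\zeta=\frac{e^Yx^--e^{-Y}x^+}{2}\ge\gamma_0x^-,\quad
\gamma_0=\frac{e^Y}{2}-\frac{e^{-Y}\tau_f^2}{2\tau_0^2}.
\label{eq:g0}
\ee
We require $\tau_0>\tau_fe^{-Y}$, so that $\gamma_0>0$. The part of the plasma that
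matters is then free of nuclear charge.

\subsection{Reduction to a scalar equation}

We write the total field due to one nucleus in terms of a Hertz potential $\Phi$:
\begin{align}
\bE_\perp&=-\tau^{-1}\partial_\eta\nabla_\perp\Phi,\qquad E_z=\nabla_\perp^2\Phi,\nonumber\\
\bB&=\hat{\bf z}\times\nabla_\perp(\partial_\tau+\sigma)\Phi .
\end{align}
The laws of Gauss and Amp\`ere hold identically. Faraday's law is satisfied if
\be
\tau^{-1}\partial_\tau\big[\tau(\partial_\tau+\sigma)\Phi\big]
=\tau^{-2}\partial_\eta^2\Phi+\nabla_\perp^2\Phi .
\ee
Before $\tau_0$, $\Phi$ is the integral of the rest frame Coulomb potential from
$\zeta$ to infinity. Its transverse Fourier transform, taken about the center of the
disc, is $e\tilde\Phi=2\pi Z\alpha f k^{-2}\psi_0$ with $\psi_0=e^{-k\zeta}$.

For later times we replace $\psi_0$ by $\Omega^{-1/2}\psi$, where
$\Omega=\exp\int\sigma\,d\tau$ and $\psi=\psi_0+\psi_1$. This gives
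\be
(4\partial_+\partial_-+k^2)\,\psi_1=-m^2\psi,\qquad
m^2=\frac{(\tau\sigma)'}{2\tau}-\frac{\sigma^2}{4},
\label{eq:KG}
\ee
with $\psi_1=0$ before $\tau_0$. The two nuclei contribute equally at the center,
where the field points along $y$:
\begin{align}
eB_{1y}&=2Z\alpha\int_0^\infty dk\,f(k)\,J_1(kb/2)\,D ,\nonumber\\
D&=\Omega^{-1/2}\big(\partial_\tau+\tfrac\sigma2\big)\psi-\partial_\tau\psi_0 .
\label{eq:D}
\end{align}

\subsection{Estimate to all orders}

Define $\sigma_*=\bar\sigma(1+\bar\sigma\tau_f/4)$ and assume $\sigma_*\tau_f<4$.
Because $\tau\sigma$ does not decrease,
$\int_0^\tau\tau'|m^2|\,d\tau'\le\sigma_*\tau/2$. For any nonincreasing function
$F\ge0$, integration by parts then gives
\be
\int_0^\tau d\tau'\,\tau'|m^2|\,F(\tau')\le\frac{\sigma_*}{2}\int_0^\tau d\tau'\,F(\tau').
\label{eq:lem}
\ee

The retarded Green function of $4\partial_+\partial_-+k^2$ is
$\frac12J_0(k\sqrt{\Delta x^+\Delta x^-})$ inside the light cone, and $|J_0|\le1$.
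Thus $|\psi_1|\le\frac12\int d\tau'\tau'|m^2|\int d\eta'\,|\psi|$, where $\eta'$ runs over
the past light cone.

Let $C$ be the maximum of $|\psi_1|/\sqrt{x^+}$ over the compact region
$x^\pm\le\tau_f$, $\tau\ge\tau_0$. By \eqref{eq:g0}, $\int d\eta'|\psi|\le F_0+CF_1$
wherever $m^2\ne0$, with
\be
F_0=\int_{\tau'^2/x^+}^{x^-}\frac{du}{u}\,e^{-k\gamma_0u},\qquad
F_1=\int_{\tau'^2/x^-}^{x^+}\frac{du}{\sqrt u}.
\ee
Both functions decrease with $\tau'$. Exchanging the order of integration gives
$\int F_0\,d\tau'\le\sqrt{\pi x^+/(k\gamma_0)}$ and $\int F_1\,d\tau'=\tau\sqrt{x^+}$.
With \eqref{eq:lem} we obtain
$C\le\frac14\sigma_*\sqrt{\pi/(k\gamma_0)}+\frac14\sigma_*\tau_fC$, that is,
\be
|\psi_1|\le\bar C\sqrt{x^+},\qquad
\bar C=\frac{\sigma_*}{4-\sigma_*\tau_f}\sqrt{\frac{\pi}{k\gamma_0}} .
\label{eq:C}
\ee

At $\eta=0$ we have $\partial_\tau=\partial_++\partial_-$. We integrate \eqref{eq:KG}
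along the two light rays that end at $x^+=x^-=\tau$. On the ray $x^\pm=\tau$ the other
coordinate is $\tau'^2/\tau$, so that
\be
|\partial_\pm\psi_1|\le\frac1{2\tau}\int_0^\tau d\tau'\,\tau'
\big[\,|m^2|(\psi_0+|\psi_1|)+k^2|\psi_1|\,\big].
\ee
Inserting \eqref{eq:g0}, \eqref{eq:lem} and \eqref{eq:C}, we find
\begin{align}
|\partial_+\psi_1|&\le\frac{\bar C}{2\sqrt\tau}
\Big[1+\frac{\sigma_*\tau}{2}+\frac{k^2\tau^2}{2}\Big],\nonumber\\
|\partial_-\psi_1|&\le\frac{\bar C}{2\sqrt\tau}
\Big[\frac{\sigma_*\tau}{2}+\frac{k^2\tau^2}{3}\Big]+\frac{\sigma_*}{4}e^{-k\gamma_0\tau}.
\end{align}
Since $0\le1-\Omega^{-1/2}\le\bar\sigma\tau/2$ and $\sinh Y\ge\gamma_0$, the terms of $D$
that contain $\psi_0$ are bounded by $\frac12\bar\sigma(1+k\gamma_0\tau)e^{-k\gamma_0\tau}$.
The term $\sigma\psi_1/2$ is bounded by \eqref{eq:C}. Altogether,
\begin{multline}
|D|\le\frac{\bar C}{2\sqrt\tau}\Big[1+2\sigma_*\tau+\frac56k^2\tau^2\Big]\\
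+\sigma_*(1+k\gamma_0\tau)\,e^{-k\gamma_0\tau}.
\end{multline}
We insert this into \eqref{eq:D} and use $|J_1(x)|\le x/2$ in the last term. This
gives our second result:
\begin{multline}
|eB_1(\tau)|\le\frac{\sqrt\pi\,Z\alpha\,\sigma_*}{4-\sigma_*\tau_f}\;
\frac{(1+2\sigma_*\tau)I_0+\frac56\tau^2I_2}{\sqrt{\gamma_0\tau}}\\
+\frac{3Z\alpha\,b\,\sigma_*}{2\gamma_0^2\tau^2},
\label{eq:early}
\end{multline}
where $I_n=\int_0^\infty dk\,k^{n-1/2}|f(k)J_1(kb/2)|$.

For every $\tau_0\ge2\tau_fe^{-Y}$ one has $\gamma_0\ge3e^Y/8$. At fixed $\bar\sigma$ and
$\tau_f$, the induced field at freeze-out therefore falls at least as fast as
$s_{\rm NN}^{-1/4}$. This remains true if the onset time shrinks in proportion to
the thickness of the contracted nuclei. The energy independence found for a medium
at rest \cite{Tuchin,Grayson} does not survive the expansion.

\section{Quantitative limits at RHIC and LHC energies}

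For Au+Au collisions at 200 GeV we use $Z\alpha=0.5765$,
$e^{-Y}=4.69\times10^{-3}$, $R=6.5$ fm and $\tau_f=5$ fm. With
$m_\pi^2=0.500~{\rm fm}^{-2}$, Eq.~\eqref{eq:main} reads
$\langle|e\bB_1|\rangle\le5.15\times10^{-3}\,\Sigma$. Since $\Sigma$ increases with time,
multiplying by $\tau_f-\tau_0$ bounds the time integral. We consider six cases.

{\em Case 1.} We take $\tau_0=0.4$ fm and
$\bar\sigma=10~{\rm MeV}\,(\tau_0/\tau)^{1/3}$. This corresponds to
$\sigma\approx0.4\,C_{\rm em}T$ with $C_{\rm em}=2e^2/3$, a value in the range found on the
lattice \cite{Aarts}. The temperature may be as high as
$T=400~{\rm MeV}\,(\tau_0/\tau)^{1/3}$ across the whole fireball. Then
$\Sigma=0.098~{\rm fm}^{-2}$.

{\em Case 2.} For the same temperature we use the three-flavor plasma frequency
$\bar\omega_p^2=2e^2T^2/9$ in \eqref{eq:seff}. This gives $\Sigma=0.174~{\rm fm}^{-2}$,
with no assumption about the conductivity.

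{\em Case 3.} We add radial flow with $1/q=4.3$ fm to Case 1. With the factor
\eqref{eq:G}, $\Sigma\approx0.21~{\rm fm}^{-2}$. At earlier times the smaller area raises the
bound by at most $(1+q^2\tau_f^2)^{1/2}=1.54$, which we include in the time integral.

{\em Case 4.} We allow $\bar\sigma=10$ MeV at all times after $\tau_0=0.06$ fm, when the
nuclei have not yet separated. Then $\Sigma=0.85~{\rm fm}^{-2}$.

{\em Case 5.} We apply \eqref{eq:early} to the parameters of Case 4, for which
$\gamma_0=90$ and $\sigma_*=0.0539~{\rm fm}^{-1}$. We take $b=8$ fm and $f=e^{-k^2d^2/2}$ with
$d=3$ fm. The inequality $|J_1(x)|\le x/2$ gives $I_0\le0.397~{\rm fm}^{-1/2}$, and
$|J_1|\le0.582$ gives $I_2\le0.0403~{\rm fm}^{-5/2}$. The time integral is obtained
by integrating \eqref{eq:early}.

{\em Case 6.} For Pb+Pb collisions at 2.76 TeV we use \eqref{eq:main} with
$Z\alpha=0.598$, $e^{-Y}=3.4\times10^{-4}$, $\tau_0=0.2$ fm, $\tau_f=10$ fm and
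$\bar\sigma=15~{\rm MeV}\,(\tau_0/\tau)^{1/3}$. Then $\Sigma=0.30~{\rm fm}^{-2}$.

\begin{table}
\caption{Upper bounds on the induced field at freeze-out and on its time integral,
rounded to two digits. Case 5 refers to the center of the fireball and the other
cases to the average of the modulus. The first line refers to the total field.}
\begin{tabular}{lcc}
\hline\hline
 & $eB(\tau_f)$ & $\int eB\,d\tau$\\
 & $[10^{-3}m_\pi^2]$ & [MeV]\\
\hline
Ref.~\cite{MS} & 2.7 & 50\\
\hline
1. Ohm's law & 1.0 & 0.46\\
2. Any collision rate & 1.8 & 0.81\\
3. Radial flow & 2.2 & 1.5\\
4. Early onset, any shape & 8.7 & 4.3\\
5. Early onset, homogeneous & 2.0 & 1.0\\
\hline
6. Pb+Pb, 2.76 TeV & 0.23 & 0.22\\
\hline\hline
\end{tabular}
\label{tab}
\end{table}

Table~\ref{tab} collects the results. To compare with \eqref{eq:MS} we must add the
vacuum field. By \eqref{eq:boost}, each nucleus contributes at most
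$Z\alpha\rho/(\tau^3\sinh^2\lambda)$. In the overlap region, where $\rho\le R$, the two together
average to at most $1.2\times10^{-3}~{\rm fm}/\tau^3$ at 200 GeV. This is
$2\times10^{-5}\,m_\pi^2$ at freeze-out, and its integral from $0.4$ fm onward is
$0.74$ MeV. For the full field of the nuclei in Case 1 we thus obtain
\begin{align}
\langle|e\bB(\tau_f)|\rangle&<1.1\times10^{-3}\,m_\pi^2,\nonumber\\
\int_{\tau_0}^{\tau_f}\langle|e\bB|\rangle\,d\tau&<1.3~{\rm MeV}.
\label{eq:final}
\end{align}

The first number is about 2.5 times smaller than \eqref{eq:MS} and eight times smaller
than the 95\% limit. The second covers the period in which the plasma conducts
and can carry a CME current. The exponential decay used in \cite{MS} assigns 33 MeV
to the same period, about 25 times more. The bound of Case 6 lies a factor of 70
below the ALICE limit. For the parameters of Case 5, the formula of \cite{Grayson},
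\be
eB=\frac{Z\alpha\,b\,\sigma}{2\tau^2}\,e^{-b^2\sigma/16\tau},
\ee
gives $9.0\times10^{-3}\,m_\pi^2$, more than four times our bound.

The argument of \cite{MS} can now be reversed. For uniform thermal emission at
$T_s=150$ MeV, Eq.~\eqref{eq:final} limits the magnetic splitting of primary hyperons to
\be
|{\cal P}_\Lambda-{\cal P}_{\bar\Lambda}|\le\frac{2|\mu_\Lambda|\,\langle|\bB|\rangle}{T_s}
<1\times10^{-4}.
\ee
This is one sixth of the statistical error in \cite{STAR18}.

Our numbers do not include the field of participant charge that is stopped in the
collision \cite{KMW}. That field is present even for $\sigma=0$, adds linearly, and need not
be small compared with \eqref{eq:final}. The plasma can change it only modestly,
however. Smoothly distributed charge that moves with the Bjorken flow does not appear in
\eqref{eq:Max}. Equation \eqref{eq:Poy} then shows that the norm $N$ of its vacuum field cannot
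grow. By \eqref{eq:N}, the field it induces is at most $\int\bar\sigma\,d\tau$ times
the initial value of that norm. In Case 1 this factor is $0.13$.

\section{Summary}

We have derived two inequalities, \eqref{eq:main} and \eqref{eq:early}, for the magnetic
field that the colliding nuclei induce in an expanding plasma. The first covers any
conductivity profile below a given ceiling, and it extends to Drude response with
any collision rate and to Gubser flow. The second covers a homogeneous plasma with a
very early onset of conduction. It shows that the induced field at freeze-out vanishes as
the beam energy grows.

At 200 GeV the resulting bounds on the time-integrated induced field are 10 to 100 times
smaller than the 50 MeV inferred from hyperon polarization, and they need no decay
law. The bounds at freeze-out are below the polarization limit as well, with one
exception: for a very early onset in a fireball of arbitrary shape we reach only
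the level of the 95\% limit. Under the stated assumptions, a magnetic splitting of
the size now accessible at 200 GeV could not be a remnant of the initial field
in Cases 1 to 3. It would require a much stronger or earlier response of the plasma,
or another source such as stopped charge.

\end{document}
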